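\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\M}{\mathbb M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\tv}{\tilde v}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{Multidimensional Kyle--Back model with arbitrary risk aversion:\\ existence and uniqueness of equilibrium}
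\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the continuous time Kyle--Back model with several assets and an informed trader with exponential utility. We prove that an equilibrium exists for every level of risk aversion and every distribution of the fundamental value with a finite mean. Under a moment condition, we also prove that the equilibrium is unique among path-dependent pricing rules and continuous semimartingale strategies. Both results rest on a convex potential which solves an optimal transport equation with a source measure depending on the potential itself.
\end{abstract}

\section{Introduction}

The aim of this paper is to solve the multi-asset Kyle--Back model with a risk averse informed trader without restricting the risk aversion or the shape of the prior. Bose and Ekren \cite{BE2} constructed an equilibrium in this model for a strongly log-concave prior and a sufficiently small risk aversion. We remove both hypotheses, and we show that the resulting equilibrium is unique.

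In the model of Kyle \cite{Kyle}, a trader who knows the liquidation value of an asset hides her orders among those of noise traders. A competitive market maker sees only the aggregate order flow and sets the price equal to the conditional expectation of the value. Back \cite{Back} solved the continuous time model for a risk neutral trader and a non-Gaussian value. With several assets, the terminal price is given by an optimal transport map from the law of the noise to the prior. This was discovered in \cite{BCEL} and developed in \cite{CENV,ENV}.

Risk aversion makes the price depend on the whole path of the order flow. The Gaussian case was solved by Baruch \cite{Baruch} and Cho \cite{Cho}, and with imperfect information in \cite{CEN}. For one asset and a non-Gaussian prior, Shi \cite{Shi} obtained an equilibrium for any risk aversion when the value is bounded and strategies are absolutely continuous. Bose and Ekren \cite{BE1} allowed semimartingale strategies and small risk aversion, for smooth priors that are strongly log-concave or bounded below on a compact support. The lognormal law is covered by neither result. A single-asset model with a dynamic signal is studied in \cite{DL}. For several assets and non-Gaussian priors, the best result we know is that of \cite{BE2}. There, the transport problem becomes a fixed point problem, which is solved with Schauder's theorem on a set of potentials with bounded Hessian. Log-concavity and small risk aversion serve to keep this set invariant.

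Less is known about uniqueness. The results of \cite{Back,Cho} and the necessary conditions of \cite{CD} concern pricing rules of a prescribed form. Qiao and Zhang \cite{QZ} prove uniqueness without such a prescription, for short horizons, in a weak formulation with a cost of trading. Monteiro and Tourky \cite{MT} recently proved uniqueness in the one-period Gaussian model with a risk neutral trader.

Our first result, Theorem \ref{thm:main}, gives an equilibrium in every dimension, for every risk aversion $\gamma>0$ and every prior with a finite mean. The prior may be discrete, singular or heavy-tailed, and the mean is needed just to define the initial price. We keep from \cite{BE1,BE2} the form of the pricing rule, the fixed point equation and the It\^o expansion of the utility. We replace the Schauder argument by a convex minimization and an a priori estimate that does not involve the prior. The potential is then in general neither smooth nor strictly convex, and the pricing function can be singular at the initial time. The construction of the strategies and the proof of their admissibility have to accommodate this.

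Our second result, Theorem \ref{thm:unique}, identifies the pricing rule, the utility and the law of the price in any equilibrium that satisfies a moment condition. We do not assume that the price is a function of a finite dimensional state, that trading is inconspicuous or absolutely continuous, or that the value is revealed at maturity. Optimality of the strategy bounds the certainty equivalent of the informed trader from below. Rationality of the price bounds it from above, and the two bounds meet only at our equilibrium. The one-period proof in \cite{MT} also proceeds by saturating a universal bound, with different tools.

Section \ref{s:model} describes the model. Section \ref{s:prelim} contains the fixed point theorem and the properties of the pricing function. The main theorems are stated in Section \ref{s:main} and illustrated in Section \ref{s:ex}. Section \ref{s:proofs} contains the proofs.

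\subsection{Notations}
We fix $T>0$ and $n\ge1$. We write $\cC$ for the space of continuous paths $y:[0,T]\to\R^n$ with $y_0=0$, $\W$ for the Wiener measure on $\cC$, and $g_t$ for the density of $N(0,tI_n)$. For $\R^n$-valued semimartingales, $\langle X,P\rangle=\sum_i\langle X^i,P^i\rangle$. The conjugate of a convex function $\phi$ is $\phi^c(v)=\sup_y\{v\cdot y-\phi(y)\}$. We set $\nabla\phi=0$ on the null set where $\phi$ is not differentiable. The image of a measure $\mu$ under a map $f$ is $f_\sharp\mu$. All filtrations are augmented so as to satisfy the usual conditions. The constant $C$ may change from line to line.

\section{The multivariate model setup}\label{s:model}

Let $\tv\in\R^n$ be a random vector with law $\nu$, let $B$ be an independent $n$-dimensional Brownian motion, and let $\cF$ be the filtration generated by $\tv$ and $B$. The informed trader knows $\tv$ from time $0$ and holds the position $X_t$. The noise traders hold $Z_t=\sigma B_t$, with $\sigma$ symmetric and positive definite. The market maker observes $Y=X+Z$ and quotes the price $P$.

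Multiplying $X,Y,Z$ by $\sigma^{-1}$ and $\tv,P$ by $\sigma$ changes neither the information nor the wealth of any agent. \emph{We therefore take $\sigma=I_n$ throughout.} The risk aversion $\gamma>0$ is arbitrary, and our only standing assumption is the following.

\begin{assumption}\label{a:main}
$\int|v|\,\nu(dv)<\infty$.
\end{assumption}

We say that $\nu$ is \emph{light-tailed} if $\int e^{\e|v|}\nu(dv)<\infty$ for some $\e>0$, and \emph{heavy-tailed} otherwise. We put $r(t)=1$ in the first case and $r(t)=\sqrt{t\log(1/t)}$ in the second, and we define
\[
\cD=\{y\in\cC:\ |y_t|=o(r(t))\text{ as }t\downarrow0\}.
\]
For light tails, and so for all priors considered in \cite{Shi,BE1,BE2}, we have $\cD=\cC$. For heavy tails, $\cD$ only limits the speed of trading at the opening of the market. It is a vector space that contains every path with a square integrable derivative near $0$. Also, $\W(\cD)=1$ by the law of the iterated logarithm.

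\begin{definition}\label{d:H}
A \emph{pricing rule} is a Borel non-anticipative map $H:[0,T]\times\cD\to\R^n$ with two properties. First, $\int_0^T|H(t,y)|^2dt<\infty$ for every $y\in\cD$. Second, if $Y$ is a continuous semimartingale with paths in $\cD$, then $H(\cdot,Y)$ is a continuous semimartingale on each compact subinterval of $(0,T)$.
\end{definition}

Given $H$ and a continuous semimartingale $X$ with paths in $\cD$, let $Y=X+B$ and $P_t=H(t,Y)$, and define
\begin{align*}
W_t&=\int_0^t(\tv-P_s)\cdot dX_s-\langle X,P\rangle_t,\\
\cE_t&=\exp\Big(\gamma\int_0^t(\tv-P_s)\cdot dB_s-\frac{\gamma^2}2\int_0^t|\tv-P_s|^2ds\Big).
\end{align*}
The increments of the wealth $W$ are well defined on $(0,T)$. At $0$ and $T$ they are understood as limits.

\begin{definition}\label{d:X}
$X$ is a \emph{trading strategy} if these limits exist and are finite. It is \emph{admissible}, written $X\in\mathcal A(H)$, if in addition there is a stopping time $\tau\le T$ such that $X=X_{\cdot\wedge\tau}$ and $\E[\cE_\tau]=1$.
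\end{definition}

\begin{definition}\label{d:eq}
A pricing rule $H$ and a strategy $X\in\mathcal A(H)$ form an \emph{equilibrium} if the following hold.
\begin{itemize}
\item Rationality: $H(t,Y)=\E[\tv\,|\,\cF^Y_t]$ a.s.\ for every $t\in[0,T]$.
\item Optimality: $X$ maximizes $\E[-\gamma e^{-\gamma W_T}]$ over $\mathcal A(H)$.
\end{itemize}
\end{definition}

\begin{remark}
With $\tau=T$, the condition $\E[\cE_\tau]=1$ is the admissibility condition of \cite{BE1}. The stopping time lets the trader leave the market. In \cite{BE2} the stronger Novikov condition for $\cE$ is imposed, so we prove optimality against more deviations. Novikov's condition cannot be kept, since even the Gaussian equilibrium violates it for large $\gamma$; see Section \ref{ss:ex}. We also do not ask $H$ to be smooth up to time $T$, because the terminal price is discontinuous when $\nu$ is discrete.
\end{remark}

We will work mostly with the \emph{adjusted wealth}
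\begin{equation}\label{e:V}
V_t:=W_t+\frac1\gamma\log\cE_t=\int_0^t(\tv-P_s)\cdot dY_s-\langle X,P\rangle_t-\frac\gamma2\int_0^t|\tv-P_s|^2ds .
\end{equation}
Since $\cE$ is a supermartingale, every admissible strategy satisfies
\begin{equation}\label{e:util}
e^{-\gamma W_T}=\cE_\tau\, e^{-\gamma V_\tau},\qquad \E[\cE_\tau\,|\,\tv]=1 .
\end{equation}

\section{Preliminary Results}\label{s:prelim}

We call a convex function $\phi:\R^n\to\R$ a \emph{potential} if
\[
\mu^\phi(dy):=e^{\gamma\phi(y)}g_T(y)\,dy
\]
is a probability measure. The following estimate takes the place of the Hessian bound of \cite{BE2}.

\begin{lemma}\label{l:apriori}
Let $\phi$ be a potential, let $\zeta$ have law $\mu^\phi$, and put $\eta=\zeta-\gamma T\nabla\phi(\zeta)$. Then, for all $x,y\in\R^n$,
\begin{equation}\label{e:apriori}
\gamma\phi(y)\le\frac{|y|^2}{2T},\qquad \E[e^{x\cdot\eta}]\le e^{T|x|^2/2}.
\end{equation}
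Consequently $\E|\eta|^2\le nT$ and $\E[e^{|\eta|^2/(4T)}]\le2^{n/2}$.
\end{lemma}

\begin{theorem}\label{thm:fp}
For every $\gamma>0$ and every probability measure $\nu$ on $\R^n$, there is exactly one potential $\phi$ such that
\begin{equation}\label{e:fp}
(\nabla\phi)_\sharp\,\mu^\phi=\nu .
\end{equation}
\end{theorem}

\begin{remark}
(i) Up to a translation of the variable and an additive constant, \eqref{e:fp} is the fixed point equation of \cite{BE1,BE2}.

(ii) If $\rho$ is the density of $\mu^\phi$, then \eqref{e:fp} says that $y+T\nabla\log\rho(y)$ transports $\mu^\phi$ to the law of $\gamma T\tv$. This is the optimality condition for one step of length $T$ of the scheme of Jordan, Kinderlehrer and Otto \cite{JKO} for the heat equation. For $\nu$ with a second moment, Theorem \ref{thm:fp} is thus in substance part of that theory. The equation is also a relative of the moment measure problem \cite{CK,San,DF}, whose variational treatment suggested the functional used in our proof. The proof we give is direct and needs no moments.
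\end{remark}

From now on Assumption \ref{a:main} holds, $\phi$ is the solution of \eqref{e:fp}, and $\mu=\mu^\phi$. For $0<t\le T$ define
\[
E(t,z)=\frac1\gamma\log\E\big[e^{\gamma\phi(z+B_T-B_t)}\big].
\]
For $0<t<T$ define the pricing function and a probability measure by
\[
P(t,z)=\nabla E(t,z),\qquad \rho_{t,z}(dy)=e^{\gamma\phi(y)-\gamma E(t,z)}g_{T-t}(y-z)\,dy .
\]

\begin{lemma}\label{l:E}
\begin{enumerate}
\item[(i)] $E$ is finite and continuous on $(0,T]\times\R^n$. It is smooth for $t<T$, and
\begin{equation}\label{e:pde}
\partial_tE+\tfrac12\Delta E+\tfrac\gamma2|\nabla E|^2=0,\qquad E(T,\cdot)=\phi .
\end{equation}
\item[(ii)] $P(t,z)=\int\nabla\phi\,d\rho_{t,z}$ and $D^2E(t,z)\ge\gamma\Cov_{\rho_{t,z}}(\nabla\phi)\ge0$. If $\nu$ is not concentrated on an affine hyperplane, then $D^2E$ is positive definite.
\item[(iii)] For every $\e>0$ there is $C_\e$ such that $|P(t,z)|\le C_\e(1+|z|)$ on $[\e,T)\times\R^n$.
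\item[(iv)] $E(t,0)\to0$ as $t\downarrow0$. Moreover, there are $t_0,\delta,C>0$ such that, for $0<t\le t_0$ and $|z|\le\delta r(t)$,
\[
|P(t,z)|\le a(t),\qquad |D^2E(t,z)|\le Ct^{-7/8},
\]
where $a(t)=C$ for light tails and $a(t)=Ct^{-1/4}$ for heavy tails.
\end{enumerate}
\end{lemma}

The path dependence of the price is carried by the following state variable.

\begin{lemma}\label{l:chi}
For every $y\in\cD$ there is a unique $\chi=\chi(y)\in\cD$ such that
\begin{equation}\label{e:chi}
\chi_t=y_t+\gamma\int_0^tP(s,\chi_s)\,ds,\qquad t\in[0,T].
\end{equation}
The map $y\mapsto\chi(y)$ is Borel and non-anticipative. Furthermore, $\int_0^T|P(t,\chi_t)|^2dt<\infty$, and $E(t,\chi_t)\to0$ as $t\downarrow0$.
\end{lemma}

In equilibrium, $\chi$ will be the F\"ollmer process \cite{Fol} of $\mu$. This is the process with law
\[
\M(dy):=e^{\gamma\phi(y_T)}\,\W(dy),
\]
that is, a Brownian bridge to an endpoint with law $\mu$.

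\section{Main results}\label{s:main}

The candidate pricing rule is
\begin{equation}\label{e:H}
H^*(t,y)=P(t,\chi_t(y)),\qquad 0<t<T,
\end{equation}
completed by $H^*(0,y)=\int v\,\nu(dv)$ and $H^*(T,y)=\nabla\phi(\chi_T(y))$.

The informed trader must bring $\chi_T$ into the set $\{\nabla\phi=\tv\}$, which need not be a point. Let $\zeta$ have law $\mu$, and let $\pi_v$ be a regular conditional law of $\zeta$ given $\nabla\phi(\zeta)=v$. For $0\le t<T$ put
\[
k(t,z,y)=\frac{g_{T-t}(y-z)}{g_T(y)},\qquad
\hat\zeta(t,z,v)=\frac{\int y\,k(t,z,y)\,\pi_v(dy)}{\int k(t,z,y)\,\pi_v(dy)}.
\]
The candidate strategy is defined by
\begin{align}
d\chi^*_t&=\frac{\hat\zeta(t,\chi^*_t,\tv)-\chi^*_t}{T-t}\,dt+dB_t,&\chi_0^*&=0,\label{e:sde}\\
dX^*_t&=\Big(\frac{\hat\zeta(t,\chi^*_t,\tv)-\chi^*_t}{T-t}-\gamma P(t,\chi^*_t)\Big)dt,& X^*_0&=0.\label{e:X}
\end{align}
We write $Y^*=X^*+B$ and $P^*=H^*(\cdot,Y^*)$.

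\begin{lemma}\label{l:adm}
$H^*$ is a pricing rule. Equation \eqref{e:sde} has a unique strong solution, which extends continuously to $[0,T]$, has law $\M$, and satisfies $\nabla\phi(\chi^*_T)=\tv$ and $\chi^*=\chi(Y^*)$. The process $X^*$ has finite variation and is admissible with $\tau=T$.
\end{lemma}

\begin{theorem}[Existence]\label{thm:main}
Let $n\ge1$ and $\gamma>0$, and let $\nu$ satisfy Assumption \ref{a:main}. Then $(H^*,X^*)$ is an equilibrium. The order flow $Y^*$ is a Brownian motion in its own filtration, and $P^*_T=\tv$. For $0<t<T$, the law of $\tv$ given $\cF^{Y^*}_t$ is $(\nabla\phi)_\sharp\rho_{t,\chi^*_t}$. The utility of the informed trader is
\[
\E\big[-\gamma e^{-\gamma W_T}\,\big|\,\tv\big]=-\gamma e^{-\gamma c(\tv)},\qquad\text{where}\quad c(v):=\phi^c(v)-\frac{\gamma T}2|v|^2\ge0 .
\]
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:unique}
Suppose that $\int|v|^p\nu(dv)<\infty$ for some $p>1$, and let $q=p/(p-1)$. Let $(H,X)$ be an equilibrium such that
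\begin{equation}\label{e:mom}
\E\Big[\sup_{t\le T}|X_t|^q\Big]<\infty,
\end{equation}
with order flow $Y$ and price $P$. Then the following hold.
\begin{enumerate}
\item[(i)] For $\W$-almost every $y$, $H(t,y)=H^*(t,y)$ for all $t\in(0,T)$.
\item[(ii)] $\E[e^{-\gamma W_T}|\tv]=e^{-\gamma c(\tv)}$, and $(\tv,P)$ has the law of $(\tv,P^*)$. In particular $P_T=\tv$.
\item[(iii)] If $\nu$ is not concentrated on an affine hyperplane, then $(\tv,Y,P)$ has the law of $(\tv,Y^*,P^*)$, and $X$ has finite variation.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} is proved in Subsections \ref{ss:adm}--\ref{ss:it}, and Theorem \ref{thm:unique} in Subsection \ref{ss:uniq}.
\end{proof}

\begin{remark}
(i) If $\nu$ has a density, then $\pi_v$ is the point mass at $\nabla\phi^c(v)$, and \eqref{e:X} becomes
\[
dX^*_t=\frac{\nabla\phi^c(\tv)-\xi_t}{T-t}\,dt,\qquad \xi_t=\chi^*_t+\gamma(T-t)P^*_t.
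\]
Up to a translation, $\xi$ is the state variable of \cite{BE2}. By the uniqueness in Theorem \ref{thm:fp}, we recover the equilibrium of that paper whenever its hypotheses hold.

(ii) Since $X^*=Y^*-B$ is a difference of two Brownian motions, it satisfies \eqref{e:mom} for every $q$. We do not know whether \eqref{e:mom} can be dropped, and we do not prove uniqueness when $\nu$ has only a first moment.

(iii) The hypothesis in Theorem \ref{thm:unique}(iii) rules out riskless portfolios. Such a portfolio has a constant price, so the volume traded in it is not determined.
\end{remark}

\section{Properties of the Equilibrium and Examples}\label{s:ex}

\subsection{Properties of the equilibrium}
Risk aversion forces a rate of information revelation that does not depend on the prior, even when the prior has infinite variance.

\begin{proposition}
For $0<t<T$ we have $dP^*_t=\Lambda_t\,dY^*_t$, where $\Lambda_t=D^2E(t,\chi^*_t)$. Moreover,
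\[
\Lambda_t\ge\gamma\Cov(\tv\,|\,\cF^{Y^*}_t),\qquad \E|\tv-P^*_t|^2\le\frac n{\gamma^2t}.
\]
\end{proposition}

\begin{proof}
The dynamics follow from It\^o's formula and the gradient of \eqref{e:pde}. The first inequality is Lemma \ref{l:E}(ii). For the second, write $\chi^*_t=\frac tT\chi^*_T+b_t$, where $b$ is a Brownian bridge from $0$ to $0$ independent of $\chi^*_T$. With $\eta=\chi_T^*-\gamma T\tv$, Lemma \ref{l:apriori} gives
\[
\E|\chi^*_t-\gamma t\tv|^2=\frac{t^2}{T^2}\E|\eta|^2+n\frac{t(T-t)}T\le nt .
\]
The conditional mean $P^*_t$ estimates $\tv$ at least as well in mean square as $\chi^*_t/(\gamma t)$.
\end{proof}

\subsection{Examples}\label{ss:ex}
\emph{A binary value.} Let $n=1$ and $\nu=\frac12(\delta_{-1}+\delta_1)$, and let $\mathcal N$ be the standard normal distribution function. By symmetry, $\phi(y)$ equals $|y|$ plus a constant. Gaussian integration gives
\[
P(t,z)=\frac{e^{\gamma z}\mathcal N(d_+)-e^{-\gamma z}\mathcal N(d_-)}{e^{\gamma z}\mathcal N(d_+)+e^{-\gamma z}\mathcal N(d_-)},\qquad d_\pm=\frac{\gamma(T-t)\pm z}{\sqrt{T-t}},
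\]
and $c(\pm1)=\gamma^{-1}\log(2\mathcal N(\gamma\sqrt T))$. As $\gamma\downarrow0$, this tends to the risk neutral profit $\sqrt{2T/\pi}$.

\emph{A Gaussian value.} Let $n=T=1$ and $\nu=N(0,s^2)$. Then $\phi'(y)=Ay$, where $A\in(0,1/\gamma)$ solves $A^2=s^2(1-\gamma A)$, as in \cite{Cho,BE2}. We find
\[
P(t,z)=\frac z{\gamma(t+t_*)},\qquad \gamma(\tv-P^*_t)=\int_t^1\frac{dY^*_u}{u+t_*},\qquad t_*=\frac{A}{\gamma s^2}<\frac1{\gamma^2s^2}.
\]
The function $f(t)=t^{-1/4}/\sqrt2$ has norm one in $L^2(0,1)$. The centered Gaussian variable $G=\gamma\int_0^1f(t)(\tv-P^*_t)dt$ has variance $\frac89\int_0^1u^{3/2}(u+t_*)^{-2}du$, which tends to $16/9>1$ as $\gamma\to\infty$. For large $\gamma$, therefore,
\[
\E\Big[\exp\Big(\frac{\gamma^2}2\int_0^1|\tv-P^*_t|^2dt\Big)\Big]\ge\E[e^{G^2/2}]=\infty ,
\]
and Novikov's condition fails.

\section{Proofs}\label{s:proofs}

\subsection{Proofs of the results in Section \ref{s:prelim}}

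\begin{proof}[Proof of Lemma \ref{l:apriori}]
Let $\rho=e^{\gamma\phi}g_T$, let $v$ be a subgradient of $\phi$ at $y$, and put $w=\gamma v-y/T$. By convexity,
\[
\rho(y+x)\ge\rho(y)\exp\Big(x\cdot w-\frac{|x|^2}{2T}\Big),\qquad x\in\R^n .
\]
Integrating in $x$ gives $1\ge\rho(y)(2\pi T)^{n/2}e^{T|w|^2/2}\ge e^{\gamma\phi(y)-|y|^2/(2T)}$, which is the first bound. Replacing $x$ by $-Tx$ and integrating in $y$ gives the second. Expanding the second bound at $x=0$ yields $\E|\eta|^2\le nT$. Integrating it in $x$ against $N(0,I_n/(2T))$ yields the last bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
\emph{Step 1: finite support.} Let $\nu=\sum_{i=1}^Np_i\delta_{v_i}$, with distinct $v_i$ and $p_i>0$. For $u\in\R^N$ set
\[
\phi_u(y)=\max_i(v_i\cdot y-u_i),\qquad J(u)=\sum_ip_iu_i+\frac1\gamma\log\int e^{\gamma\phi_u}g_T\,dy .
\]
The function $J$ is continuous and does not change when the same constant is added to all $u_i$. Since $\int e^{\gamma\phi_u}g_T\ge e^{-\gamma u_i}$ for each $i$, we have $J(u)\ge\sum_ip_i(u_i-\min_ju_j)$. So $J$ has a minimizer $u$, which we shift so that $\phi_u$ is a potential. Ties in the maximum occur on a Lebesgue null set. Dominated convergence therefore gives
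\[
0=\partial_{u_i}J(u)=p_i-\mu^{\phi_u}(\nabla\phi_u=v_i),
\]
which is \eqref{e:fp}.

\emph{Step 2: general $\nu$.} Take finitely supported $\nu_j\to\nu$ weakly, with solutions $\phi_j$. By Lemma \ref{l:apriori}, $\mu^{\phi_j}$ is the law of a sum of two variables. One is $\gamma T$ times a variable with law $\nu_j$, and the other is bounded in $L^2$ uniformly in $j$. Hence $(\mu^{\phi_j})$ is tight. Some ball has mass at least $1/2$ under every $\mu^{\phi_j}$, so it contains points $y_j$ with $e^{\gamma\phi_j(y_j)}\ge1/2$. The upper bound in \eqref{e:apriori} and the inequality $\phi_j(y)\ge2\phi_j(y_j)-\phi_j(2y_j-y)$ show that $(\phi_j)$ is locally uniformly bounded.

Along a subsequence, $\phi_j$ thus converges locally uniformly to a finite convex function $\phi$, and $\nabla\phi_j\to\nabla\phi$ almost everywhere \cite[Theorems 10.9 and 24.5]{Roc}. By tightness, $\phi$ is a potential. By Scheff\'e's lemma, the densities converge in $L^1$. So $\int f(\nabla\phi_j)d\mu^{\phi_j}\to\int f(\nabla\phi)d\mu^\phi$ for all bounded continuous $f$, and \eqref{e:fp} follows.

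\emph{Step 3: a comparison principle.} Let $\phi$ solve \eqref{e:fp}; then $\phi^c$ is finite $\nu$-a.e. Let $\psi$ and $\varphi$ be Borel functions, with $\psi$ finite $\nu$-a.e., such that
\begin{equation}\label{e:pair}
\int e^{\gamma\varphi}g_T\,dy\le1,\qquad\text{and for $\nu$-a.e.\ $v$,}\quad \varphi(z)\ge v\cdot z-\psi(v)\ \text{ for all }z .
\end{equation}
If $\zeta$ has law $\mu^\phi$ and $v=\nabla\phi(\zeta)$, then almost surely
\[
\phi^c(v)-\psi(v)=v\cdot\zeta-\phi(\zeta)-\psi(v)\le\varphi(\zeta)-\phi(\zeta).
\]
Taking exponential moments gives
\begin{equation}\label{e:comp}
\int e^{\gamma(\phi^c-\psi)}d\nu\le1 .
\end{equation}
If $\psi=\phi^c$ $\nu$-a.e., the same inequality gives $\varphi\ge\phi$ a.e., and then $\varphi=\phi$ a.e.\ by \eqref{e:pair}.

\emph{Step 4: uniqueness.} Let $\phi_1,\phi_2$ be two solutions. Each pair $(\varphi,\psi)=(\phi_i,\phi_i^c)$ satisfies \eqref{e:pair}. Adding the two instances of \eqref{e:comp} gives $\int\cosh(\gamma(\phi_1^c-\phi_2^c))\,d\nu\le1$. Thus $\phi_1^c=\phi_2^c$ $\nu$-a.e., and $\phi_1=\phi_2$ by Step 3.
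\end{proof}

\begin{proof}[Proof of Lemma \ref{l:E}]
(i) For $0<t<T$ we have $h(t,z):=e^{\gamma E(t,z)}=\int k(t,z,y)\,\mu(dy)$, and completing the square gives
\begin{equation}\label{e:k}
k(t,z,y)=\Big(\frac T{T-t}\Big)^{n/2}\exp\Big(\frac{|z|^2}{2t}-\frac{t\,|y-Tz/t|^2}{2T(T-t)}\Big).
\end{equation}
The $(t,z)$-derivatives of $k$ are bounded in $y$, locally uniformly in $(t,z)$. So $h$ is smooth and solves $\partial_th+\frac12\Delta h=0$, which is \eqref{e:pde}. Continuity at $t=T$ follows from \eqref{e:apriori} and dominated convergence.

(ii) By convexity of $\phi$, for all $x\in\R^n$,
\[
\gamma E(t,z+x)-\gamma E(t,z)=\log\int e^{\gamma(\phi(y+x)-\phi(y))}\rho_{t,z}(dy)\ge\log\int e^{\gamma x\cdot\nabla\phi}d\rho_{t,z}.
\]
Both sides are smooth in $x$ and vanish at $x=0$. Comparing first and second derivatives there gives the two formulas. Since $\rho_{t,z}$ is equivalent to $\mu$, its image under $\nabla\phi$ is equivalent to $\nu$. The covariance is thus singular only if $\nu$ is concentrated on an affine hyperplane.

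(iii) Jensen's inequality and \eqref{e:apriori} give
\[
\gamma\phi(z)\le\gamma E(t,z)\le\frac{|z|^2}{2t}+\frac n2\log\frac Tt .
\]
So the convex functions $E(t,\cdot)$, $t\ge\e$, are bounded in absolute value by $C(1+|z|^2)$. Their gradients therefore grow at most linearly.

(iv) Let $t\le t_0:=\min(T/2,1/e)$ and $|z|\le1$. We have $k(t,0,y)\le2^{n/2}$ and $k(t,0,y)\to1$ as $t\downarrow0$, so $E(t,0)\to0$. Next, $h(t,z)\ge e^{\gamma\phi(z)}\ge1/C$, $\gamma P=\nabla h/h$ and $0\le\gamma D^2E\le D^2h/h$. Differentiating $k$, we get
\[
|P(t,z)|\le C\int(1+|y|)\,k\,d\mu,\qquad |D^2E(t,z)|\le C\int(1+|y|)^2k\,d\mu .
\]
By Lemma \ref{l:apriori}, $\mu$ has a first moment, and it is light-tailed if $\nu$ is. In the light-tailed case, the bound $k\le Ce^{2|z||y|/T}$ shows that both integrals are bounded for $|z|\le\delta$, if $\delta$ is small.

In the heavy-tailed case take $\delta=1/\sqrt2$, so that $e^{|z|^2/(2t)}\le t^{-1/4}$ for $|z|\le\delta r(t)$. Then \eqref{e:k} gives
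\[
k\le Ct^{-1/4},\qquad (1+|y|)\,k\le C\Big(\frac{|z|}t+\frac1{\sqrt t}\Big)t^{-1/4}\le Ct^{-7/8}.
\]
The claim follows because $\mu$ has a first moment.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:chi}]
Let $\Pi_t$ be the projection onto the ball of radius $\delta r(t)$. By Lemma \ref{l:E}(iv), the field $P(t,\Pi_tz)$ is bounded by $a(t)$ and is Lipschitz in $z$ with the integrable constant $Ct^{-7/8}$. Picard iteration gives a unique solution on $[0,t_0]$ of \eqref{e:chi} with this truncated field. It satisfies $|\chi_t-y_t|\le\gamma\int_0^ta(s)ds=o(r(t))$. Hence $|\chi_t|=o(r(t))$, and the truncation is inactive near $0$. Conversely, any solution of \eqref{e:chi} in $\cD$ solves the truncated equation near $0$.

Away from $0$, local Lipschitz continuity and Lemma \ref{l:E}(iii) extend the solution uniquely and continuously to $[0,T]$. Measurability and non-anticipativity follow from the construction and from uniqueness. Square integrability follows from Lemma \ref{l:E}(iii), (iv) and $a\in L^2(0,t_0)$. Finally, $|E(t,\chi_t)-E(t,0)|\le a(t)|\chi_t|$ for small $t$. This tends to $0$ because $a(t)r(t)$ is bounded.
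\end{proof}

\subsection{Admissibility of the candidate equilibrium strategies}\label{ss:adm}

\begin{proof}[Proof of Lemma \ref{l:adm}]
If $Y$ is a continuous semimartingale with paths in $\cD$, so is $\chi(Y)$. Lemma \ref{l:chi} and It\^o's formula then show that $H^*$ is a pricing rule.

\emph{Step 1: the bridge.} By Lemma \ref{l:apriori}, for $\nu$-a.e.\ $v$ the measure $\pi_v$ is concentrated on $\{\nabla\phi=v\}$ and satisfies
\begin{equation}\label{e:piv}
\int e^{|y-\gamma Tv|^2/(4T)}\pi_v(dy)<\infty .
\end{equation}
Fix such a $v$. The function $h_v(t,z)=\int k(t,z,y)\pi_v(dy)$ is then positive and smooth on $[0,T)\times\R^n$, and the drift in \eqref{e:sde} is $\nabla\log h_v$. Let $\M_v$ be the law of $\frac tT\zeta_v+b_t$, where $\zeta_v$ has law $\pi_v$ and $b$ is an independent Brownian bridge from $0$ to $0$. Up to any time $t<T$, $\M_v$ has density $h_v(t,y_t)$ with respect to $\W$. By Girsanov's theorem, $\M_v$ is the law of a weak solution of \eqref{e:sde} on $[0,T)$.

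The drift is locally Lipschitz. So, for each driving path, \eqref{e:sde} has a unique maximal solution, which is a Borel non-anticipative function of $v$ and of the path. The solution driven by $B$ therefore has law $\M_v$ given $\tv=v$. In particular it does not explode, it is continuous at $T$, and $\nabla\phi(\chi^*_T)=\tv$. Its unconditional law is $\int\M_v\,\nu(dv)=\M$. Since $\M$ is equivalent to $\W$, we have $\chi^*\in\cD$ a.s.

Under $\M_v$, the drift at time $t$ is the conditional expectation, given the past, of
\[
\frac{\chi^*_T-\chi^*_t}{T-t}=\frac{\zeta_v}T-\frac{b_t}{T-t}.
\]
Its expected norm is $O((T-t)^{-1/2})$, so it is a.s.\ integrable on $[0,T]$. It is also bounded near $0$. By Lemma \ref{l:E}(iii) and (iv), $X^*$ has finite variation, has paths in $\cD$, and satisfies $\int_0^T|\tv-P(t,\chi_t^*)|\,|dX^*_t|<\infty$. Equations \eqref{e:sde} and \eqref{e:X} say that $\chi^*$ solves \eqref{e:chi} with $y=Y^*$. Hence $\chi^*=\chi(Y^*)$, and $X^*$ is a trading strategy.

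\emph{Step 2: the martingale property.} We work conditionally on $\tv=v$. By \eqref{e:piv} and the Gaussian tail of $\sup_t|b_t|$, the variable $\sup_t|\chi^*_t|^2$ has a finite exponential moment of some positive order. Fix $\e>0$. By Lemma \ref{l:E}(iii), for each interval $I$ of a fine enough partition of $[\e,T]$,
\[
\E\Big[\exp\Big(\frac{\gamma^2}2\int_I|v-P^*_t|^2dt\Big)\Big]<\infty .
\]
Novikov's condition on each interval of a partition implies the martingale property \cite[Corollary 3.5.14]{KS}. Hence $\E[\cE_T|\cF_\e]=\cE_\e$.

Let $\tau_0=t_0\wedge\inf\{t>0:|\chi^*_t|>\delta r(t)\}$, which is a.s.\ positive. By Lemma \ref{l:E}(iv), $\int_0^{\tau_0}|v-P^*_t|^2dt$ is bounded, so $\cE_{\cdot\wedge\tau_0}$ is a martingale. Therefore
\[
\E[\cE_T]\ge\E[\cE_T1_{\{\tau_0>\e\}}]=\E[\cE_\e1_{\{\tau_0>\e\}}]=\E[\cE_{\tau_0}1_{\{\tau_0>\e\}}].
\]
The right side tends to $1$ as $\e\downarrow0$. As $\cE$ is a supermartingale, $\E[\cE_T]=1$.
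\end{proof}

\subsection{Market maker's problem}\label{ss:mm}

We have $\chi^*=\chi(Y^*)$ and $Y^*=\chi^*-\gamma\int_0^\cdot P(s,\chi^*_s)ds$, so the two processes generate the same filtration. The density process of $\M$ with respect to $\W$ starts from $1$ and equals $h(t,y_t)$ for $t>0$. It satisfies
\[
dh(t,y_t)=\gamma h(t,y_t)P(t,y_t)\cdot dy_t .
\]
By Girsanov's theorem, $Y^*$ is a Brownian motion in that filtration. In particular $\cF_0^{Y^*}$ is trivial.

By Bayes' formula, the law of $\chi^*_T$ given $\cF^{Y^*}_t$ is $\rho_{t,\chi^*_t}$ for $0<t<T$. Since $\tv=\nabla\phi(\chi^*_T)$, the conditional law of $\tv$ is as stated in Theorem \ref{thm:main}. By Lemma \ref{l:E}(ii), its mean is $P(t,\chi^*_t)$. At the endpoints, $P^*_0=\E[\tv]$ and $P^*_T=\tv$. This proves rationality.

\subsection{Informed trader's problem}\label{ss:it}

The bound $c\ge0$ follows from \eqref{e:apriori}. When $\phi^c(v)<\infty$, define
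\[
U(t,z,v)=E(t,z)-v\cdot z+\phi^c(v)-\frac{\gamma(T-t)}2|v|^2 .
\]
Inserting $\phi(y)\ge v\cdot y-\phi^c(v)$ in the definition of $E$ shows that $U\ge0$.

Let $X$ be a trading strategy for $H^*$, and put $\chi=\chi(X+B)$ and $U_t=U(t,\chi_t,\tv)$. On $(0,T)$ we have $d\chi_t=dX_t+dB_t+\gamma P_t\,dt$. With the derivatives of $E$ evaluated at $(t,\chi_t)$, It\^o's formula and \eqref{e:pde} give
\begin{align*}
dU_t&=(P_t-\tv)\cdot dY_t+\frac\gamma2|P_t-\tv|^2dt+\sum_{i,j}\partial_{ij}E\,\Big(d\langle X^i,B^j\rangle_t+\frac12d\langle X^i,X^j\rangle_t\Big),\\
d\langle X,P\rangle_t&=\sum_{i,j}\partial_{ij}E\,\big(d\langle X^i,B^j\rangle_t+d\langle X^i,X^j\rangle_t\big).
\end{align*}
By Lemma \ref{l:chi}, $U_t\to c(\tv)$ as $t\downarrow0$. By Lemma \ref{l:E}(i), $U_t$ is continuous at $T$. Combining these facts with \eqref{e:V}, we obtain
\begin{equation}\label{e:ver}
V_t=c(\tv)-U_t-\frac12\int_0^t\sum_{i,j}\partial_{ij}E\,d\langle X^i,X^j\rangle_s,\qquad 0<t\le T .
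\end{equation}
Since $E$ is convex in $z$ and $V_0=0$, it follows that $V\le c(\tv)$ on $[0,T]$. If $X$ is admissible, \eqref{e:util} gives $\E[e^{-\gamma W_T}|\tv]\ge e^{-\gamma c(\tv)}$.

For $X=X^*$ the brackets vanish. Also $U_T=0$, because $\tv=\nabla\phi(\chi^*_T)$. So $V_T=c(\tv)$, and equality holds. This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Uniqueness of the equilibrium}\label{ss:uniq}

We need two lemmas. The first is an exponential form of the easy half of the Bou\'e--Dupuis formula \cite{BD}, together with its equality case. Given a Brownian motion $\hat B$ in some filtration $\cG$ and a progressive process $\alpha$ with $\int_0^T|\alpha_t|^2dt<\infty$ a.s., set
\begin{equation}\label{e:XiPhi}
\Xi_t=\hat B_t+\gamma\int_0^t\alpha_s\,ds,\qquad \Phi_t=\int_0^t\alpha_s\cdot d\hat B_s+\frac\gamma2\int_0^t|\alpha_s|^2ds .
\end{equation}

\begin{lemma}\label{l:gir}
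We have $\E[e^{\gamma(\phi(\Xi_T)-\Phi_T)}]\le1$. If $\Phi_T=\phi(\Xi_T)$ a.s., then $\Xi$ has law $\M$, $\Xi=\chi(\hat B)$, and $\alpha_t=H^*(t,\hat B)$ for $dt\otimes\P$-a.e.\ $(t,\omega)$.
\end{lemma}

\begin{proof}
Let $\tau_j=T\wedge\inf\{t:\int_0^t|\alpha_s|^2ds>j\}$. Under the probability $\Q_j=e^{-\gamma\Phi_{\tau_j}}\P$, the process $\Xi$ agrees with a Brownian motion up to $\tau_j$. Restrict to $\{\tau_j=T\}$ and let $j\to\infty$. We find that the measure $\Q=e^{-\gamma\Phi_T}\P$ satisfies $\Xi_\sharp\Q\le\W$. This gives the inequality.

Suppose that $\Phi_T=\phi(\Xi_T)$. The positive function $e^{\gamma\phi(y_T)}$ then has integral $1$ under both $\Xi_\sharp\Q$ and $\W$, so the two measures are equal. Thus $\Q$ is a probability, $\Xi$ is a $\cG$-Brownian motion under $\Q$, and $\Xi_\sharp\P=\M$. In particular $\Xi\in\cD$ a.s. For $0<t<T$,
\[
e^{\gamma\Phi_t}=\E^{\Q}[e^{\gamma\Phi_T}|\cG_t]=e^{\gamma E(t,\Xi_t)}.
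\]
Comparing martingale parts gives $\alpha_t=P(t,\Xi_t)$ a.e. Lemma \ref{l:chi} then yields $\Xi=\chi(\hat B)$.
\end{proof}

Now fix an equilibrium $(H,X)$, and define its certainty equivalent $\hat c$ by
\[
e^{-\gamma\hat c(\tv)}=\E[e^{-\gamma W_T(X)}\,|\,\tv].
\]
The zero strategy is admissible with $\tau=0$. So $\E[e^{-\gamma W_T(X)}]\le1$, and $\hat c$ is finite $\nu$-a.e.

The second lemma turns optimality into a pathwise bound. The reason is that the informed trader can add a drift to the noise, and so make any scenario of positive probability almost certain. The approximation by cylindrical densities used for this is standard; see \cite{Leh}.

\begin{lemma}\label{l:steer}
For every trading strategy $X'$, almost surely $V_t(X')\le\hat c(\tv)$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Suppose not, and let $V'$ and $P'$ be the adjusted wealth and the price for $X'$. By continuity, there are $t\le T$, $\theta>0$ and $N>0$ such that the event
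\[
\Big\{V'_t>\hat c(\tv)+\theta,\quad \hat c(\tv)\le N,\quad \min_{s\le T}V'_s>-N,\quad \int_0^T|\tv-P'_s|^2ds<N\Big\}
\]
has positive probability. Write this event as $\{B\in A_{\tv}\}$, where the $A_v$ are the sections of a Borel subset of $\R^n\times\cC$. Write also $X'=x(\tv,B)$ and $V'=u(\tv,B)$ with Borel maps $x,u$. Choose $\e>0$ such that
\begin{equation}\label{e:eps}
e^{\gamma N+\gamma^2N/2}\sqrt\e<e^{-\gamma N}(1-e^{-\gamma\theta}).
\end{equation}

Consider probability densities on $(\cC,\W)$ of the form $f(y)=f_0(y_{t_1},\dots,y_{t_m})$, where $f_0$ is smooth, is bounded together with its derivatives, and has a positive infimum. A countable family of these is dense in $L^1(\W)$ among all probability densities. If $\W(A_v)>0$, some member of the family therefore has $\int_{A_v}f\,d\W>1-\e$. By countability, there is a single $f$ for which
\[
O=\Big\{v:\int_{A_v}f\,d\W>1-\e\Big\}
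\]
has positive $\nu$-measure.

The $\W$-martingale $L$ with terminal value $f$ satisfies $dL_s=L_s\vartheta(s,y)\cdot dy_s$, where $L_s\vartheta(s,y)$ is the conditional expectation of $\sum_{i:\,t_i>s}\nabla_if_0$. Hence $\vartheta$ is bounded and is Lipschitz in $y$ for the uniform norm. The equation
\[
\beta=B+\int_0^\cdot\vartheta(s,\beta)\,ds
\]
thus has a unique strong solution. It generates the same filtration as $B$, and by Girsanov's theorem it has law $f\,\W$. Under the equivalent probability $f(\beta)^{-1}\P$, the pair $(\tv,\beta)$ has the law that $(\tv,B)$ has under $\P$.

It follows that $X''=x(\tv,\beta)+\beta-B$ is a continuous semimartingale with paths in $\cD$. Its order flow is $x(\tv,\beta)+\beta$. The last expression in \eqref{e:V} involves only $\tv$, the order flow and the bracket of the strategy with the price. That bracket is not affected by the finite variation process $\beta-B$. Hence $X''$ is a trading strategy, and its adjusted wealth is $V''=u(\tv,\beta)$. Let $P''$ and $\cE''$ be its price and its exponential, and put
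\[
\tau''=t\wedge\inf\Big\{s:\ V''_s\le-N\ \text{ or }\ \int_0^s|\tv-P''_w|^2dw\ge N\Big\}.
\]
Then $\E[\cE''_{\tau''}|\tv]=1$ and $\E[(\cE''_{\tau''})^2|\tv]\le e^{\gamma^2N}$. We always have $V''_{\tau''}\ge-N$. On $\{\beta\in A_{\tv}\}$ we have $\tau''=t$ and $V''_{\tau''}>\hat c(\tv)+\theta$.

The strategy equal to $X''_{\cdot\wedge\tau''}$ on $\{\tv\in O\}$ and to $X$ elsewhere is admissible. On $\{\tv\in O\}$ we have $\hat c(\tv)\le N$. There, \eqref{e:util}, the Cauchy--Schwarz inequality and \eqref{e:eps} show that the wealth of this strategy satisfies
\[
\E[e^{-\gamma W_T}|\tv]\le e^{-\gamma(\hat c(\tv)+\theta)}+e^{\gamma N+\gamma^2N/2}\sqrt\e<e^{-\gamma\hat c(\tv)} .
\]
This contradicts the optimality of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Put $\psi(v)=\hat c(v)+\frac{\gamma T}2|v|^2$. Below, $V$, $\cE$ and $\tau$ refer to the equilibrium strategy $X$.

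\emph{Step 1: $V_T=\hat c(\tv)$.} By Lemma \ref{l:steer}, $V\le\hat c(\tv)$. By \eqref{e:util},
\[
\E\big[\cE_\tau\big(e^{-\gamma V_\tau}-e^{-\gamma\hat c(\tv)}\big)\,\big|\,\tv\big]=0 .
\]
Hence $V_\tau=\hat c(\tv)$. After $\tau$ the wealth is constant, so $\cE_{t\vee\tau}/\cE_\tau=e^{\gamma(V_{t\vee\tau}-V_\tau)}\le1$. A positive local martingale that starts from $1$ and never exceeds $1$ is constant. Thus $V_T=\hat c(\tv)$.

\emph{Step 2: the lower bound, from optimality.} Define $(\Xi^0,\Phi^0)$ by \eqref{e:XiPhi} with $\hat B=B$ and $\alpha=H(\cdot,B)$. These processes are independent of $\tv$. The adjusted wealth of the zero strategy is $\tv\cdot\Xi^0_t-\Phi^0_t-\frac{\gamma t}2|\tv|^2$. By Lemma \ref{l:steer} and Fubini's theorem, for $\nu$-a.e.\ $v$ we have almost surely
\begin{equation}\label{e:low}
\Phi^0_t\ge v\cdot\Xi^0_t-\psi(v)\qquad\text{for all }t\in[0,T].
\end{equation}

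We claim that $e^{-\gamma\Phi^0}$ is a martingale. Fix one such $v$, and take $\tau_j$ and $\Q_j$ as in the proof of Lemma \ref{l:gir}. For $K>0$, we distinguish whether or not $|\Xi^0|$ exceeds $K$ before $\tau_j$, and use \eqref{e:low} in the second case. This gives
\[
\Q_j(\tau_j<T)\le\W\Big(\max_t|y_t|>K\Big)+e^{\gamma(K|v|+\psi(v))}\,\P(\tau_j<T).
\]
Let $j\to\infty$ and then $K\to\infty$. We obtain $\E[e^{-\gamma\Phi^0_T}]\ge\Q_j(\tau_j=T)\to1$, which proves the claim. So $\Xi^0$ is a Brownian motion under the probability $e^{-\gamma\Phi^0_T}\P$.

Let $\mathcal S\subset\R^{n+1}$ be the support of the law of $(\tv,\psi(\tv))$, and set
\[
\varphi(z)=\sup\{v\cdot z-w:\ (v,w)\in\mathcal S\}.
\]
By \eqref{e:low} and Fubini's theorem, almost surely the closed set $\{(v,w):v\cdot\Xi^0_T-w\le\Phi^0_T\}$ has full measure for that law, and so contains $\mathcal S$. Thus $\varphi(\Xi^0_T)\le\Phi^0_T$ a.s., and
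\begin{equation}\label{e:varphi}
\int e^{\gamma\varphi}g_T\,dy=\E\big[e^{\gamma(\varphi(\Xi^0_T)-\Phi^0_T)}\big]\le1 .
\end{equation}
The pair $(\varphi,\psi)$ therefore satisfies \eqref{e:pair}. By \eqref{e:comp},
\begin{equation}\label{e:S1}
\E[e^{S_1}]\le1,\qquad\text{where}\quad S_1:=\gamma\big(\phi^c(\tv)-\psi(\tv)\big).
\end{equation}

\emph{Step 3: the upper bound, from rationality.} The price $P$ is an $\cF^Y$-martingale bounded in $L^p$, and it is continuous on $(0,T)$. It is also continuous at $0$ and at $T$, because $\cF^Y$ is right-continuous and $\cF^Y_T=\bigvee_{t<T}\cF^Y_t$. On $(0,T)$ it is an $\cF$-semimartingale. By martingale representation, its $\cF$-martingale part has the form $\kappa_t\,dB_t$ for a matrix-valued process $\kappa$.

Let $\Sigma=(\kappa\kappa^\top)^{1/2}$. This process is determined by the quadratic covariation of $P$, so it has an $\cF^Y$-progressive version, and $\int_0^T|\Sigma_t|^2dt<\infty$. The polar decomposition of $\kappa$ gives $|\tr\kappa|\le\tr\Sigma$. Hence
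\[
\Theta:=\int_0^T\tr(\Sigma_t-\kappa_t)\,dt\in[0,\infty).
\]
Enlarge the probability space by an independent Brownian motion $B'$, and let $\cG$ be the filtration generated by $Y$ and $B'$. Then $P_t=\E[\tv|\cG_t]$. With $\Sigma^+$ the pseudo-inverse of $\Sigma$, put
\[
\hat B_t=\int_0^t\Sigma^+_s\,dP_s+\int_0^t(I_n-\Sigma_s^+\Sigma_s)\,dB'_s .
\]
By L\'evy's theorem, $\hat B$ is a $\cG$-Brownian motion, and $dP_t=\Sigma_t\,d\hat B_t$. Define $(\Xi,\Phi)$ by \eqref{e:XiPhi} with this $\hat B$ and with $\alpha=P$. By Lemma \ref{l:gir},
\begin{equation}\label{e:S2}
\E[e^{S_2}]\le1,\qquad\text{where}\quad S_2:=\gamma\big(\phi(\Xi_T)-\Phi_T\big).
\end{equation}

We integrate by parts in \eqref{e:V}, first on compact subintervals of $(0,T)$, and we do the same in \eqref{e:XiPhi}. This gives
\begin{align*}
V_T&=(\tv-P_T)\cdot Y_T+\int_0^TY_t\cdot dP_t+\int_0^T\Big(\tr\kappa_t-\frac\gamma2|\tv-P_t|^2\Big)dt,\\
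\tv\cdot\Xi_T-\Phi_T-\frac{\gamma T}2|\tv|^2&=(\tv-P_T)\cdot\hat B_T+\int_0^T\hat B_t\cdot dP_t+\int_0^T\Big(\tr\Sigma_t-\frac\gamma2|\tv-P_t|^2\Big)dt .
\end{align*}
The integral $\int Y\cdot dP$ is a limit of Riemann sums, so it is the same in $\cF$ and in $\cG$. Subtracting and using Step 1, we obtain
\begin{equation}\label{e:key}
\psi(\tv)=\tv\cdot\Xi_T-\Phi_T+R-\Theta,
\end{equation}
where
\[
R:=(\tv-P_T)\cdot(Y_T-\hat B_T)+\int_0^T(Y_t-\hat B_t)\cdot dP_t .
\]
By \eqref{e:mom}, $\sup_t|Y_t-\hat B_t|\in L^q$. The first term of $R$ is thus integrable, and it has mean zero because $P_T=\E[\tv|\cG_T]$. By the inequalities of H\"older, Doob and Burkholder--Davis--Gundy, the stochastic integral in $R$ is a uniformly integrable $\cG$-martingale. Hence $\E[R]=0$.

\emph{Step 4: the bounds meet.} Let $F=\phi^c(\tv)+\phi(\Xi_T)-\tv\cdot\Xi_T\ge0$. By \eqref{e:key}, $S_1+S_2=\gamma(F+\Theta-R)$. Equivalently,
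\[
(e^{S_1}-1-S_1)+(e^{S_2}-1-S_2)+\gamma F+\gamma\Theta=e^{S_1}+e^{S_2}-2+\gamma R .
\]
The four terms on the left are nonnegative. By \eqref{e:S1}, \eqref{e:S2} and $\E[R]=0$, the right side has nonpositive expectation. Therefore, almost surely,
\[
S_1=S_2=F=\Theta=R=0 .
\]

\emph{Step 5: conclusion.} Since $S_1=0$, we have $\psi=\phi^c$ $\nu$-a.e., that is, $\hat c=c$. Step 3 of the proof of Theorem \ref{thm:fp} gives $\varphi=\phi$ a.e., so equality holds in \eqref{e:varphi}. The law of $\Xi^0_T$ is equivalent to Lebesgue measure, and so $\Phi^0_T=\phi(\Xi^0_T)$ a.s. By Lemma \ref{l:gir}, $H(t,B)=H^*(t,B)$ a.e. Both sides are continuous on $(0,T)$, which proves (i).

Since $S_2=0$, Lemma \ref{l:gir} shows that $\Xi=\chi(\hat B)$ has law $\M$ and that $P_t=P(t,\Xi_t)$ on $(0,T)$. Since $F=0$, $\tv$ is a subgradient of $\phi$ at $\Xi_T$, and so $\tv=\nabla\phi(\Xi_T)$ a.s. Thus $(\tv,\hat B,P)$ is the same function of $\Xi$ as $(\tv,Y^*,P^*)$ is of $\chi^*$. The two triples have the same law, which proves (ii).

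Finally, $P_T=\tv$ and $R=0$ show that the martingale $\int(Y-\hat B)\cdot dP$ has terminal value zero. It therefore vanishes identically, and $\Sigma_t(Y_t-\hat B_t)=0$ a.e. By It\^o's formula, $\Sigma_t=D^2E(t,\Xi_t)$. Under the hypothesis of (iii), this matrix is invertible by Lemma \ref{l:E}(ii). Hence $Y=\hat B$, which gives the law of $(\tv,Y,P)$. We now have $P=H^*(\cdot,Y)$ on $(0,T)$, so \eqref{e:ver} applies to $X$. Since $V_T=c(\tv)$ and $D^2E$ is positive definite, the quadratic variation of $X$ vanishes. Thus $X$ has finite variation, which proves (iii).
\end{proof}

\end{document}
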